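\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\tY{\widetilde Y}
\newcommand\tD{\widetilde D}
\newcommand\oY{\overline Y}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ev{\operatorname{ev}}
\newcommand\virt{\mathrm{virt}}

\title[Positivity of log BPS series]{Positivity of log BPS series of square-zero Looijenga pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mizuno has proved that the genus zero log Gromov-Witten series of a
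Looijenga pair $(Y,D)$ with $D$ nef and $D^2=0$ are mock modular. He has
conjectured that the BPS series of height $m$ keep nonnegative coefficients
after multiplication by $\eta^{m\nu}$, where $\nu$ is the Euler
characteristic of $Y-D$. We prove this conjecture for all such pairs, all
heights and all contact orders.

We also show that the coefficients are divisible by the contact order, and
we write them as sums of nonnegative contributions of rational multisections
of a rational elliptic surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Statements of results}
A Looijenga pair $(Y,D)$ consists of a smooth complex projective rational
surface $Y$ and an anticanonical cycle of rational curves $D$. It is
\emph{square-zero} if $D$ is nef and $D^2=0$. In this case, if $D$ has $n$
components, the Euler characteristic of $Y-D$ is $\nu=12-n$.

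The log BPS invariant $n_\beta$ is a virtual count, corrected for multiple
covers, of rational curves of class $\beta$ meeting $D$ at a single point.
We denote by $\kappa$ the contact order, measured on a toric blow-up where
the contact point is a smooth point of the boundary. The integer
$m=\beta\cdot D$ is called the height. In informal terms, we prove the
following two results.

\begin{thm}\label{intro_pos}
For every square-zero Looijenga pair and every class $\beta$, the
coefficients of
\[ \prod_{i\geqslant 1}(1-q^i)^{m\nu}\sum_{d\in\Z} n_{\beta+dD}\,q^d \]
are nonnegative integers divisible by $\kappa$.
\end{thm}

Without the divisibility, this is Conjecture D of Mizuno \cite{Miz26}.
The full statement is Theorem \ref{thm_pos}, and Theorem \ref{thm_enum}
gives the geometric meaning of the coefficients.

\begin{thm}\label{intro_point}
Consider a Looijenga pair obtained by blowing up distinct boundary points of
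a toric surface, none of them on the divisor of contact. Then
$n_\beta/\kappa$ is the contribution to the Gromov-Witten invariant of any
one primitive contact point.
\end{thm}

The full statement is Theorem \ref{thm_point}. All our results concern
genus $0$.

\subsection*{Context and motivations}

\subsubsection*{\textbf{GHK}}
Counts of rational curves meeting $D$ once are the input of the mirror
construction of Gross, Hacking and Keel \cite{GHK15a}. By Gross,
Pandharipande and Siebert \cite{GPS10}, they are computed by scattering
diagrams. This description leads to the integrality of the $n_\beta$, due to
Bousseau \cite[Section 8]{Bou20a}, and to their nonnegativity, which follows
from Davison and Mandel \cite{DM21}. For square-zero pairs, Theorem
\ref{intro_pos} is stronger than both statements, and its proof uses neither.

\subsubsection*{\textbf{Mock modularity}}
Arg\"uz \cite{Arg26} conjectured that log Gromov-Witten series of elliptic
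fibrations are mock modular, and proved it up to height $3$ for $n=9$.
Mizuno \cite{Miz26} established weak mixed mock modularity for all
square-zero pairs and all heights. He computed the series of height $1$,
in which the factor $\eta^{-\nu}$ appears, and proposed his conjecture on
the basis of numerical examples.

\subsubsection*{\textbf{VW}}
For $n=9$, the series of height $m$ are the rank $m$ Vafa-Witten series of
$\PP^2$ \cite{AB25,Arg26}. There, $\eta^{-3m}$ is the familiar factor by
which counts of torsion-free sheaves differ from counts of vector bundles.
The rank $2$ case, which we review in Section \ref{section_examples}, shows
that the positivity is delicate when $\kappa>1$: the multiple cover
correction can cancel a coefficient exactly.

\subsubsection*{\textbf{BL}}
Bryan and Leung \cite{BL00} showed that the covers of a nodal fiber attached
to a section of an elliptic surface contribute $\prod_i(1-q^i)^{-1}$. A
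square-zero pair deforms to an elliptic surface with $\nu$ nodal fibers
besides $D$, and a curve of height $m$ meets each of them $m$ times. This
explains the exponent $m\nu$.

\subsubsection*{\textbf{Takahashi}}
The idea of avoiding multiple covers by fixing a primitive contact point is
due to Takahashi \cite{Tak01}, for a smooth plane cubic. See \cite{CGKT21}
for its extension to del Pezzo surfaces and \cite{Bou23} for the proof of
Takahashi's conjecture. Theorem \ref{intro_point} is an analogue for a
singular boundary.

\subsection*{Comments on the proof of Theorem \ref{intro_pos}}
We specialize to an elliptic surface and use Theorem \ref{intro_point} to
fix the contact point. Every stable map is then a single multisection $C$
with trees of fibers attached. The difficulty is that $C$ may fail to be
immersed, may be tangent to singular fibers, and may pass through their
nodes. For $n=9$ the elliptic surface is rigid, so moving it cannot help.

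We therefore view $C$ as a section of a base change of $Y$, and we deform the
family of all these base changes by Kodaira's analytic twists (see
\cite[Chapter I]{FM94}). For a general twist, $C$ is replaced by sections in
general position. Each of them contributes $\prod_i(1-q^i)^{-m\nu}$, with a
positive sign because the deformation is holomorphic.

The underlying picture is the correspondence between Gromov-Witten and
Noether-Lefschetz theories of Maulik and Pandharipande \cite{MP13}. Families
of base changes of a rational elliptic surface were studied in this spirit by
Greer \cite{Gre19}. Non-algebraic families were used to count sections by
Bryan and Leung \cite{BL00} and by Lee \cite{Lee06}.

\subsection*{Comments on the proof of Theorem \ref{intro_point}}
We keep track of the contact point in the degeneration formula of
\cite{GPS10}. A rational curve in a toric surface whose contact orders are
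all divisible by $\delta$ lifts along the $\delta$-th power map of the torus.
This gives a scaling relation, and Fourier inversion does the rest. Related
refinements and scaling arguments appear in the work of Blomme and Carocci
\cite{BC24} and of Blomme \cite{Blo25}.

\subsection*{Plan of the paper}
Section \ref{section_gw} introduces the invariants, and Section
\ref{section_main} contains the precise statements. Theorem \ref{thm_point}
is proved in Section \ref{section_toric}. We pass to an elliptic surface in
Section \ref{section_elliptic}. Section \ref{section_local}, which is the
core of the paper, computes the contribution of one multisection. Theorems
\ref{thm_pos} and \ref{thm_enum} are deduced in Section \ref{section_end}.

\section{Gromov-Witten theory of Looijenga pairs}\label{section_gw}

In this Section, $(Y,D)$ is an arbitrary Looijenga pair.

\subsection{Toric models}
A toric blow-up $\sigma\colon(\tY,\tD)\to(Y,D)$ is a sequence of blow-ups of
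nodes of the boundary, with $\tD$ the reduced preimage of $D$. We fix one,
together with a smooth component $D_u$ of $\tD$. Let $Y^\circ$ be the
complement in $\tY$ of the other components, and let
$D_u^\circ=D_u\cap Y^\circ\simeq\C^*$. Further toric blow-ups do not change
$Y^\circ$, and we perform them freely.

By \cite[Proposition 1.3]{GHK15a}, we can assume that $\tY$ is obtained from
a smooth projective toric surface $\oY$ by blowing up smooth points
$x_1,x_2,\dots$ of the boundary, possibly infinitely near. Moving the $x_i$
deforms the pair $(Y,D)$. We call this toric model \emph{adapted} if the
$x_i$ are distinct points of $\oY$ and none of them lies on $D_u$.

We label the toric divisors $D_v$ by the primitive generators $v\in\Z^2$ of
their rays. Let $D_{v_i}$ be the divisor containing $x_i$, and let $E_i$ be
the exceptional class of $x_i$. The character $\det(v,-)$ restricts to a
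coordinate $y$ on the open orbit $D_v^\circ$ of $D_v$. We always use the
coordinate
\[ z\coloneqq -y\,. \]

\subsection{Curve classes}
Let $\Lambda\subset\Pic(\tY)$ be the lattice of classes orthogonal to all
components of $\tD$ other than $D_u$. For $\gamma\in\Lambda$, we write
\[ \kappa(\gamma)\coloneqq\gamma\cdot D_u\,,\qquad
p_i(\gamma)\coloneqq\gamma\cdot E_i\,, \]
and we denote by $K$ the kernel of $\kappa$. We identify the group
$\Pic^0(\tD)$ of line bundles of multidegree zero with $\C^*$, in such a way
that $\cO(x-x')$ corresponds to $z(x)/z(x')$ when $x$ and $x'$ lie on the
same component. Every $P\in D_u^\circ$ defines a homomorphism
\[ \zeta_P\colon\Lambda\to\C^*\,,\qquad
\zeta_P(\gamma)\coloneqq\cO_{\tD}(\kappa(\gamma)P)\otimes\cO(-\gamma)|_{\tD}\,. \]
Its restriction $\chi$ to $K$ does not depend on $P$. Up to inversion, $\chi$
is the period point of \cite{GHK15b}. If a curve of class $\gamma$ meets $\tD$
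at most at $P$, then $\zeta_P(\gamma)=1$.

The next Lemma is well known, see \cite[Section 2]{GHK15b}.

\begin{lem}\label{lem_periods}
\begin{enumerate}
\item If a curve in $\oY$ avoids the torus fixed points and cuts out the
divisor $\sum_a w_a\xi_a$ on the boundary, then $\prod_a z(\xi_a)^{w_a}=1$.
\item We have
$\zeta_P(\gamma)=z(P)^{\kappa(\gamma)}\prod_i z(x_i)^{p_i(\gamma)}$.
\item We have $\kappa(\gamma)u+\sum_i p_i(\gamma)v_i=0$. An integer divides
$\gamma$ if and only if it divides all the $p_i(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $o_v\in D_v^\circ$ be the point $z=1$. An ample line bundle $L$ on $\oY$
has a section whose coefficients along each edge of the polygon are binomial
coefficients. Hence $L$ restricts to $\cO(\sum_v(L\cdot D_v)o_v)$ on the
boundary. By linearity this holds for every $L$, which gives (1) and (2).

We obtain the relation in (3) by intersecting $\gamma$ with the divisors of
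the characters. It shows that a common divisor of the $p_i(\gamma)$ divides
$\kappa(\gamma)$. We conclude because $\Pic(\tY)$ is unimodular and is
generated by the $E_i$ and the components of $\tD$.
\end{proof}

\subsection{Gromov-Witten and BPS invariants}
Let $\beta\in\Lambda$ with $\kappa=\kappa(\beta)>0$. Let $M_\beta$ be the
moduli space of genus $0$ relative stable maps \cite{Li02} to
$(Y^\circ,D_u^\circ)$ of class $\beta$, with one contact point, of order
$\kappa$. By \cite[Section 3.1]{GHK15a}, it is proper of virtual dimension
$0$, and
\[ N_\beta\coloneqq\deg\,[M_\beta]^\virt \]
is invariant under deformations of the pair. Stable log maps give the same
numbers, see \cite{Bou20b} and \cite[Section 5.1]{Miz26}. The log BPS
invariant is
\[ n_\beta\coloneqq\sum_{r|\beta}\frac{\mu(r)(-1)^{\kappa-\kappa/r}}{r^2}N_{\beta/r}\,, \]
where $\mu$ is the M\"obius function.

Suppose that the target of a map in $M_\beta$ is expanded. Since $D_u^\circ$
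is affine, each connected component of the part of the source mapping to the
expansion lies over one point of $D_u^\circ$. Such a component reaches the
last level of the expansion, so it contains the marked point. Therefore
\begin{equation}\label{eq_connected}
\text{the part of the source mapping to the expansion is connected.}
\end{equation}
In all cases, the image curve in $Y^\circ$ meets $\tD$ only at the image $P$
of the marked point, and $\zeta_P(\beta)=1$. This equation has $\kappa$
solutions $P$. So $M_\beta$ is a disjoint union of open and closed substacks
$M_\beta(P)$, and we set
\[ N_\beta(P)\coloneqq\deg\,[M_\beta(P)]^\virt\,. \]

\subsection{Virtual classes}\label{section_virtual}
We also need genus $0$ stable maps to complex manifolds which are not
algebraic. The construction of virtual classes of \cite{BF97} applies to
complex analytic stacks, and agrees with the algebraic one for algebraic
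targets, see \cite{Sie99,Sie04,Par23}. We use the following two properties.

\begin{itemize}
\item[(V1)] Consider a holomorphic submersion onto a connected manifold $T$.
Let $\cS$ be an open substack of the stack of genus $0$ stable maps to its
fibers, proper over $T$ and of relative virtual dimension $0$. Then
$\deg\,[\cS_\tau]^\virt$ does not depend on $\tau\in T$.
\item[(V2)] Let $M$ be a closed substack of a smooth Deligne-Mumford stack
with projective coarse space. The virtual class of a perfect obstruction
theory on $M$ depends only on $M$ and on the K-theory class $T^\virt$ of the
virtual tangent complex. Indeed, by Siebert's formula \cite{Sie04}, it is the
part of the expected dimension of $c(T^\virt)^{-1}\cap c_F(M)$, where $c_F$
is Fulton's canonical class.
\end{itemize}

\section{Main results}\label{section_main}

\subsection{Statement}
When $(Y,D)$ is square-zero, we write $F\coloneqq\sigma^*D\in K$ and
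$\nu\coloneqq12-n$. The height of $\beta\in\Lambda$ is
$m\coloneqq\beta\cdot F$. Adding $F$ to $\beta$ changes neither $m$ nor
$\kappa$. For $\kappa(\beta)>0$, we define
\[ G_\beta(q)\coloneqq\prod_{i\geqslant1}(1-q^i)^{m\nu}\sum_{d\in\Z}n_{\beta+dF}\,q^d\,. \]
This is a Laurent series, because $\beta+dF$ has negative degree for $d\ll0$.

\begin{thm}\label{thm_pos}
Let $(Y,D)$ be a square-zero Looijenga pair. For every $D_u$ and every
$\beta\in\Lambda$ with $\kappa=\kappa(\beta)>0$, all coefficients of
$G_\beta(q)$ belong to $\kappa\NN$.
\end{thm}

By \cite[Theorem C(5)]{Miz26}, each nonzero series
$g^{\mathrm{BPS}}_{m,k,\lambda}$ of that paper is a series $G_\beta$ with
$\kappa=\gcd(m,k)$, up to a rational power of $q$. So Theorem \ref{thm_pos}
proves \cite[Conjecture D]{Miz26}.

An \emph{$\A^1$-curve through $P$} is a complete integral rational curve in
$Y^\circ$ which meets $D_u^\circ$ only at $P$ and has one branch there.

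\begin{thm}\label{thm_enum}
In the situation of Theorem \ref{thm_pos}, we can deform $(Y,D)$ so that $D$
is a fiber of an elliptic fibration, and choose $P\in D_u^\circ$, in such a
way that
\[ G_\beta(q)=\kappa\sum_{d\in\Z}q^d\sum_C\Theta_C(q)\,. \]
Here $C$ runs over the finitely many $\A^1$-curves through $P$ of class
$\beta+dF$, and $\Theta_C(q)\in\NN[\![q]\!]$ has nonzero constant term.
\end{thm}

Write $\beta=R\beta_0$, with $R\geqslant1$ and $\beta_0\in\Lambda$ primitive.
We call $P\in D_u^\circ$ \emph{primitive for $\beta$} if $\zeta_P(\beta_0)$
has order exactly $R$.

\begin{thm}\label{thm_point}
Let $(Y,D)$ be any Looijenga pair with an adapted toric model. If $P$ is
primitive for $\beta$, then
\[ n_\beta=\kappa(\beta)\,N_\beta(P)\,. \]
\end{thm}

\subsection{Examples}\label{section_examples}
These examples are not used in the proofs.

\subsubsection{Height one}
Let $\beta$ be the class of a section. The section is the only integral curve
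in the classes $\beta+dF$, and $G_\beta=1$. So the exponent $m\nu$ in Theorem
\ref{thm_pos} cannot be increased.

\subsubsection{The mirror of $\PP^2$}
Take $n=9$ and $m=\kappa=2$. Under the correspondence of \cite{AB25,Arg26},
this is the case of rank $2$ and even first Chern class on $\PP^2$. By
\cite{Kly91,VW94}, the series of the $N_\beta$ is
$3\sum_cH(4c)q^c\prod_i(1-q^i)^{-6}$, where $H$ is the Hurwitz class number.
The multiple cover correction is $\frac14\prod_i(1-q^{2i})^{-3}$. If $r_3(c)$
is the number of representations of $c$ as a sum of three squares, we find
\[ G_\beta=\sum_{c\geqslant0}\Big(3H(4c)+\frac{(-1)^c}{4}r_3(c)\Big)q^c
=6q^2+2q^3+6q^4+0\cdot q^5+\cdots\,. \]
These coefficients are even and nonnegative, as predicted. The two terms
cancel for $c=0,1,5$.

\section{Contact points and degeneration to a toric surface}\label{section_toric}

In this Section, we fix an adapted toric model and prove Theorem
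\ref{thm_point}.

\subsection{Toric surfaces}
Let $u_0=u,u_1,\dots,u_s$ be primitive generators of rays of $\oY$, with
$u_a\neq u$ for $a\geqslant1$. Let $w=(w_0,\dots,w_s)$ be positive integers
with $\sum_aw_au_a=0$. Let $M_w$ be the moduli space of genus $0$ stable maps
to the complement of the fixed points in $\oY$, relative to the boundary,
with a marked point of contact order $w_a$ on $D_{u_a}^\circ$ for each $a$.
Its virtual dimension is $s$. The evaluation map
\[ \ev=(z_0,\dots,z_s)\colon M_w\to(\C^*)^{s+1} \]
is proper by \cite[Proposition 4.2]{GPS10}.

Write $w=\delta w'$, where the entries of $w'$ are coprime, and set
\[ Z_w\coloneqq\Big\{\prod_az_a^{w'_a}=(-1)^{(\delta-1)\sum_aw'_a}\Big\}\subset(\C^*)^{s+1}\,. \]
This is a translate of a connected subtorus of dimension $s$.

\begin{lem}\label{lem_toric}
We have $\ev_*[M_w]^\virt=c_w[Z_w]$ for a rational number $c_w$, and
\[ c_w=\delta^{s-2}c_{w'}\,. \]
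\end{lem}

\begin{proof}
Let $M_w^0\subset M_w$ be the open locus of maps with smooth source and
unexpanded target. On the complement of the marked points $\lambda_a$, such a
map has the form
\begin{equation}\label{eq_param}
\lambda\longmapsto h\prod_a(\lambda-\lambda_a)^{w_au_a}\,,\qquad h\in(\C^*)^2\,.
\end{equation}
So $M_w^0$ is smooth of dimension $s$, and the virtual class restricts to its
fundamental class.

By Lemma \ref{lem_periods}, $\ev$ takes values in the hypersurface
$\prod_az_a^{w_a}=1$. The points where $z_1,\dots,z_s$ are multiplicatively
independent are Zariski dense in this hypersurface. Consider a map over such
a point. As in \eqref{eq_connected}, each connected component of the part of
the source in the expansion contains a marked point, and here it contains
exactly one. Every nonconstant component outside the expansion gives a
multiplicative relation among the $z_a$. The relation must be proportional to
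$w$, so this component passes through all $s+1\geqslant2$ contact points. The
source is a tree, so there is only one such component, and it has one point
over each contact point. By stability, the map lies in $M_w^0$. As $\ev$ is
proper, it follows that $\ev_*[M_w]^\virt$ is computed by the generic degrees
of $\ev$ on $M_w^0$.

If $\delta=1$, the hypersurface is $Z_w$ and we are done. In general,
\eqref{eq_param} shows that composition with the $\delta$-th power map of
$(\C^*)^2$ is an \'etale cover $M^0_{w'}\to M^0_w$ of degree $\delta^2$. On
contact points, it acts by $y\mapsto y^\delta$, that is, by
$z\mapsto(-1)^{\delta-1}z^\delta$. This maps $Z_{w'}$ onto $Z_w$ with degree
$\delta^s$. Hence $\delta^2\ev_*[M_w]^\virt=\delta^sc_{w'}[Z_w]$.
\end{proof}

\subsection{Degeneration formula}
Let $p=(p_i(\beta))_i$. No exceptional curve $E_i$ is contained in $Y^\circ$.
So if some $p_i$ is negative, all invariants in Theorem \ref{thm_point}
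vanish. We assume from now on that all $p_i\geqslant0$.

A partition $k\vdash p$ is a choice of a partition of each $p_i$. We list all
the parts as $w_1,\dots,w_s$, with $w_a$ a part of $p_{i(a)}$, and we set
$u_a=v_{i(a)}$ and $w(k)=(\kappa,w_1,\dots,w_s)$. Let $\Aut(k)$ be the group
permuting equal parts of the same $p_i$. We define
\[ I(k)\coloneqq\frac{c_{w(k)}}{|\Aut(k)|}\prod_{a=1}^s\frac{(-1)^{w_a-1}}{w_a}\,. \]

\begin{prop}\label{prop_degeneration}
The invariant $N_\beta(P)$ is the sum of the $I(k)$ over the partitions
$k\vdash p$ such that
\[ \big(z(P),z(x_{i(1)}),\dots,z(x_{i(s)})\big)\in Z_{w(k)}\,. \]
\end{prop}

\begin{proof}
After summation over $P$, this is \cite[Proposition 5.3]{GPS10}, indexed by
partitions as in \cite[Section 5.1]{Bou20a}. We recall the argument in order
to see that it holds for each $P$.

The surface $\tY$ degenerates to the union of $\oY$ and of blown-up ruled
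surfaces glued along the divisors $D_{v_i}$. The moduli space of relative
maps to the corresponding open geometry is proper over the base. In the ruled
surfaces, the curves are covers of $(-1)$-curves which meet $\oY$ at the
points $x_i$. Connected covers with several contact points have positive
virtual dimension and constant evaluation maps, so they do not contribute.
The covers of degree $\ell$ with one contact point have virtual degree
$(-1)^{\ell-1}/\ell^2$ \cite[Proposition 5.2]{GPS10}, and are glued with
multiplicity $\ell$. The remaining factor is the Gysin pullback of
$[M_{w(k)}]^\virt$ to the locus where $z_a=z(x_{i(a)})$ for all $a\geqslant1$.

Since the toric model is adapted, $D_u^\circ$ is constant in the
degeneration. On the whole family, the contact point on $D_u^\circ$ lies in
the fixed finite set $\{P : \zeta_P(\beta)=1\}$, by Lemma \ref{lem_periods}.
The degeneration formula of \cite{Li02} is an identity of cycle classes, so
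we can push it forward to this finite set. Finally, $Z_{w(k)}$ is \'etale over
the torus with coordinates $z_1,\dots,z_s$. By Lemma \ref{lem_toric}, the
Gysin pullback therefore has degree $c_{w(k)}$ over each $P$ satisfying the
stated condition, and degree $0$ over the others.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_point}}
Write $\beta=R\beta_0$ as before, and set
\[ \kappa_0=\kappa(\beta_0)\,,\qquad \alpha=(-1)^{\sum_ip_i(\beta_0)}\,,
\qquad\epsilon=(-1)^{\kappa_0}\alpha\,. \]
For $e\geqslant1$, let $I_e$ be the sum of the $I(k')$ over the partitions
$k'$ of $(p_i(e\beta_0))_i$ whose parts have greatest common divisor $1$.

Every $k\vdash p$ is uniquely of the form $\delta k'$, with $k'$ as above and
$\delta e=R$. By Lemma \ref{lem_toric}, we have
$I(k)=\delta^{-2}\alpha^{R-e}I(k')$. If $\omega=\zeta_P(\beta_0)$, the
condition in Proposition \ref{prop_degeneration} reads
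$\omega^e=\epsilon^{R-e}$. Hence $N_\beta(P)=f(\omega)$, where
\[ f(\omega)\coloneqq\sum_{\substack{e|R\\ \omega^e=\epsilon^{R-e}}}
\frac{e^2}{R^2}\,\alpha^{R-e}I_e\,. \]
All $e$ solutions of $\omega^e=\epsilon^{R-e}$ are $R$-th roots of unity,
because $\delta(\delta-1)$ is even. Each $R$-th root of unity comes from
$\kappa_0$ points $P$. Therefore
\begin{equation}\label{eq_total}
N_{R\beta_0}=\kappa_0\sum_{e|R}\frac{e^3}{R^2}\,\alpha^{R-e}I_e\,.
\end{equation}

We now compute the Fourier transform of $f$. The characters of the group of
$R$-th roots of unity are $\omega\mapsto\omega^{jR'}$, where $R=rR'$ and $j$
is prime to $r$ and taken modulo $r$. The sum of $\omega^{jR'}$ over the
solutions of $\omega^e=\epsilon^{R-e}$ vanishes unless $e$ divides $R'$. If
$R'=e\delta'$, it equals $e\,\epsilon^{(R-e)j\delta'}$. Since $j$ is odd when
$r$ is even, we have
\[ (R-e)j\delta'=j(re\delta'^2-R')\equiv j(R-R')\equiv R-R'\pmod 2\,. \]
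Comparing with \eqref{eq_total} for $R'$, we obtain
\[ \kappa_0\sum_\omega\omega^{jR'}f(\omega)
=\frac{(\alpha\epsilon)^{R-R'}}{r^2}N_{R'\beta_0}
=\frac{(-1)^{\kappa-\kappa/r}}{r^2}N_{\beta/r}\,. \]
Fourier inversion gives
\[ \kappa f(\omega)=\sum_{r|R}\Big(\sum_{j\in(\Z/r)^*}\omega^{-jR/r}\Big)
\frac{(-1)^{\kappa-\kappa/r}}{r^2}N_{\beta/r}\,. \]
If $\omega$ has order $R$, the inner sum is the sum of the primitive $r$-th
roots of unity, which is $\mu(r)$. This proves Theorem \ref{thm_point}.

\section{Specialization to an elliptic surface}\label{section_elliptic}

From now on, $(Y,D)$ is square-zero.

\subsection{Choice of the surface}

\begin{lem}\label{lem_model}
After a deformation of $(Y,D)$, we can assume that:
\begin{enumerate}
\item $\tY$ has an adapted toric model;
\item the kernel of $\chi$ is $\Z F$;
\item $D$ is the fiber over $\infty$ of an elliptic fibration
$\pi\colon Y\to\PP^1$ with a section $O$, whose other singular fibers are
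$\nu$ irreducible nodal curves.
\end{enumerate}
\end{lem}

\begin{proof}
As $K_Y^2=0$, the surface $Y$ contains a $(-1)$-curve, and this curve has
intersection number $1$ with $D$. So $K/\Z F$ and $\Lambda/\Z F$ are torsion
free. By Lemma \ref{lem_periods}, the map sending the positions of the $x_i$
to $\chi\in\Hom(K,\C^*)$ is a surjective homomorphism of tori. Thus we can
first arrange (2).

Then $\cO_D(D)$ is trivial. Since $H^1(Y,\cO_Y)=0$, the system $|D|$ is a base
point free pencil. It defines an elliptic fibration, and any $(-1)$-curve is a
section. A component of a reducible fiber other than $D$ would be a class of
square $-2$ in the kernel of $\chi$. So the other fibers are integral.

Suppose that some fiber $G$ is cuspidal. As $K_Y=-G$, the space
$H^2(Y,T_Y(-\log(D+G)))$ is dual to
\[ H^0\big(Y,\Omega_Y^1(\log(D+G))(-G)\big)\subset H^0\big(Y,\Omega^1_Y(\log D)\big)\,. \]
The space on the right is zero, because the classes of the components of $D$
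are linearly independent and $H^0(Y,\Omega^1_Y)=0$. Hence every deformation
of the singularities of $D+G$ is induced by a deformation of $(Y,D+G)$. We
choose one which keeps the nodes of $D$ and turns the cusp into a node. The
new surface has two disjoint anticanonical curves, so it is still elliptic.
The double zero of the discriminant at $G$ has split into two simple zeros.
Repeating this, we obtain (3), the number of nodal fibers being given by the
Euler characteristic.

Now take a toric model of this surface. There is no $(-2)$-curve disjoint
from $\tD$, so the $x_i$ are distinct. Suppose that $x_i\in D_u$. After toric
blow-ups, $-u$ generates a ray, and $D_u$ and $D_{-u}$ are sections of a toric
ruling. The fiber through $x_i$ contains no other $x_j$, again because there
is no such $(-2)$-curve. Contracting its strict transform instead of $E_i$ is
an elementary transformation, and gives a toric model with one point fewer on
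$D_u$. In this way we obtain (1).

Finally, injective characters are dense in $\Hom(K/\Z F,\C^*)$. So a small
move of the $x_i$ preserving $\chi(F)=1$ gives (2), and it preserves (1) and
(3).
\end{proof}

\subsection{Choice of the contact point}
We fix a surface as in Lemma \ref{lem_model}, and a class $\beta\in\Lambda$ of
contact order $\kappa>0$ and height $m$.

\begin{lem}\label{lem_P}
There is a point $P\in D_u^\circ$ such that the kernel of $\zeta_P$ is
$\Z\beta+\Z F$. This point is primitive for all the classes $\beta+dF$.
\end{lem}

\begin{proof}
In $\Lambda/\Z F$, write $\beta=R_1\beta_1$ with $R_1\geqslant1$ and $\beta_1$
primitive. By Lemma \ref{lem_periods}, we can choose $P$ such that
$\zeta_P(\beta_1)$ has order $R_1$. Suppose that $\zeta_P(\gamma)=1$. Then
$\kappa(\beta_1)\gamma-\kappa(\gamma)\beta_1$ is an element of $K/\Z F$ whose
image under $\chi$ is a root of unity, so it is zero. Thus $\gamma$ is a
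multiple of $\beta_1$ modulo $F$, and then it is a multiple of $\beta$ modulo
$F$.

For the last statement, note that the contact order of any class in the
kernel is a multiple of $\kappa$.
\end{proof}

We fix such a point $P$.

\subsection{Classification of stable maps}
A component of a stable map is \emph{horizontal} if its image dominates the
base of the elliptic fibration, and \emph{vertical} otherwise. Let $C$ be an
$\A^1$-curve through $P$ with class in $\beta+\Z F$. For $d\geqslant0$, let
$M(C,d)\subset M_{[C]+dF}(P)$ be the locus of maps with unexpanded target
whose only horizontal component is the normalization of $C$.

\begin{lem}\label{lem_classification}
There are finitely many $\A^1$-curves through $P$ in each class. For every
$d$, the space $M_{\beta+dF}(P)$ is the finite disjoint union of the open and
closed substacks $M(C,d')$ with $[C]+d'F=\beta+dF$.
\end{lem}

\begin{proof}
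An infinite set of $\A^1$-curves in one class would give a smooth curve $S$
and a dominant map $\PP^1\times S\to Y^\circ$, with $\{\infty\}\times S$ as
the preimage of $D_u^\circ$. The $2$-form on $\tY$ with simple poles along
$\tD$ would pull back to a nonzero $2$-form with at most a simple pole along
$\{\infty\}\times S$. There is no such form.

Consider a map in $M_{\beta+dF}(P)$. Each horizontal component meets
$D_u^\circ$. By \eqref{eq_connected}, and because the source is a tree, it
does so at exactly one point, which maps to $P$. Its image is then an
$\A^1$-curve through $P$, whose class lies in the kernel of $\zeta_P$. By
Lemma \ref{lem_P}, the contact order of this image is at least $\kappa$. So
there is exactly one horizontal component, and it is birational onto its
image.

A curve in the expansion would now be a genus $0$ cover of a chain of fibers,
totally ramified at both ends. It would be a chain of cyclic covers, which is
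unstable. So the target is not expanded.

The nonconstant vertical components are rational, so they map onto nodal
fibers. Only finitely many image cycles can therefore occur, and each of them
defines an open and closed substack.
\end{proof}

\section{Contribution of a multisection}\label{section_local}

\subsection{Statement and set-up}
We fix an $\A^1$-curve $C$ through $P$ with class in $\beta+\Z F$.

\begin{prop}\label{prop_local}
There is a series $\Theta_C\in\NN[\![q]\!]$ with nonzero constant term such
that
\[ \sum_{d\geqslant0}\deg\,[M(C,d)]^\virt q^d
=\Theta_C(q)\prod_{i\geqslant1}(1-q^i)^{-m\nu}\,. \]
\end{prop}

The rest of Section \ref{section_local} is devoted to the proof.

Let $U=Y-D$, let $t$ be the coordinate on the base $\A^1$ of $U$, and let
$\Sigma\subset\A^1$ be the set of the $\nu$ singular values. The smooth locus
of $U\to\A^1$ is a group scheme with identity $O$, which acts on $U$ by
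translations.

Let $\theta$ be the Hamiltonian vector field of $t$ for a $2$-form with simple
poles along $D$. It is tangent to the fibers and invariant under translations,
and it vanishes only at the nodes of the fibers. Near a node over
$b\in\Sigma$, in coordinates with $t-b=xy$, it is a unit times
$x\partial_x-y\partial_y$. The vector field $t^{-1}\theta$ extends across $D$.
It is nonzero at the smooth points of $D$, and has the same local form at the
nodes of $D$, in coordinates with $t^{-1}=xy$.

\subsection{Base change}
Let $H\simeq\A^{m-1}$ be the space of polynomials
\[ \phi(w)=w^m+a_{m-2}w^{m-2}+\dots+a_0\,, \]
and let $e\colon H\times\PP^1\to\PP^1$ be the evaluation map. For $m=1$, the
space $H$ is a point and $e$ is the identity. Over $\A^1$, the map $e$ is
smooth. Near $w=\infty$, it is given by $t^{-1}=v^m$ in the local coordinate
$v=\phi(w)^{-1/m}$.

Hence $(H\times\PP^1)\times_{\PP^1}Y$ is smooth, except over the nodes of $D$.
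There it is locally the product of $H$ and of the singularity $xy=v^m$. Let
$X$ be obtained by resolving these singularities minimally. It is a smooth
variety of dimension $m+1$, projective over $H$. Its fibers over
$H\times\{\infty\}$ are reduced cycles of $nm$ rational curves. The vector
field $\theta$ lifts to $X$, and $w^{-m}\theta$ generates the relative tangent
bundle of $X\to H\times\PP^1$ along the smooth locus of these cycles.

A \emph{stable section} is a genus $0$ stable map to $X$ of degree one over
the $w$-line $\PP^1$. It lies over a single $\phi\in H$. It consists of a
section of the surface over $\phi$, called its horizontal part, and of trees
mapping to fibers. We choose a parametrization $\PP^1\to C$ whose composition
with $\pi$ is an element $\phi_0$ of $H$; there are $m$ choices. It lifts to a
section $g_0$ of $X$. Let $\gamma_d\in H_2(X,\Z)$ be the class of $g_0$ plus
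$d$ times the class of a fiber.

The section $g_0$ meets the divisor $\{w=\infty\}$ at a smooth point. Let
$X^\circ$ be obtained from $X$ by removing the singular locus of this divisor
and the components which $g_0$ does not meet. A stable section with image in
$X^\circ$ has no vertical component over $\infty$.

The resolution of $xy=v^m$ is toric, and its boundary divisors are those along
which $(x,y)$ vanishes to orders $(i,m-i)$, for $0\leqslant i\leqslant m$. The
one met by $g_0$ is given by the orders of $(x,y)$ along $C$. So the
projection to $Y$ lifts to a morphism
\[ p\colon X^\circ\to Y^\circ\,, \]
which pulls back $D_u^\circ$ to $\kappa$ times the divisor $\{w=\infty\}$.

\begin{lem}\label{lem_base_change}
Composition with $p$ is an \'etale morphism from the stack of stable sections
with image in $X^\circ$ to the stack of relative stable maps to $Y^\circ$,
and it identifies the obstruction theories. It identifies $M(C,d)$ with the
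open substack of stable sections of class $\gamma_d$ and horizontal part
$g_0$.
\end{lem}

\begin{proof}
Let $g\colon\Gamma\to X^\circ$ be a stable section. It is transverse to
$\{w=\infty\}$, so we can mark the point over $\infty$ and view $g$ as a
relative stable map, without changing the obstruction theory. A component
contracted by $p\circ g$ is contracted by $g$, so $p\circ g$ is stable. For
relative maps with unexpanded target, the obstruction theory over the stack
of marked curves is given by the cohomology of the pullback of the log
tangent bundle \cite[Section 2.8]{GV05}.

The map $p$ is a base change of $e$ over $U$. Near $w=\infty$, it is the
projection along $H$ followed by a log \'etale map. So we have an exact
sequence
\[ 0\to\cK\to T^{\log}_{X^\circ}\to p^*T^{\log}_{Y^\circ}\to0\,, \]
where $\cK$ is pulled back from the kernel of the surjection
\[ de\colon T_H\oplus T_{\PP^1}(-\infty)\to e^*\big(T_{\PP^1}(-\infty)\big)\,. \]
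On $\{\phi\}\times\PP^1$, both sides have no $H^1$, and the map on sections is
\[ \big(\dot\phi,(c_1w+c_0)\partial_w\big)\longmapsto\dot\phi+(c_1w+c_0)\phi'\,. \]
This is an isomorphism onto the polynomials of degree at most $m$. Hence
$\cK$ has no cohomology on $\{\phi\}\times\PP^1$. As $\Gamma\to\PP^1$ only
contracts rational trees, $g^*\cK$ has no cohomology either. So infinitesimal
deformations of $p\circ g$ lift uniquely to deformations of $g$, and the two
obstruction theories agree.

A map in $M(C,d)$ has exactly one lift with horizontal part $g_0$. The lift
has the same automorphisms, because these act trivially on the horizontal
component. Any other lift has as horizontal part another one of the $m$
parametrizations of $C$, so it lies in another connected component of the
preimage of $M(C,d)$.
\end{proof}

\subsection{Twists}
Choose a ball $B\subset H$ around $\phi_0$, and $\rho>0$ such that
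$\phi^{-1}(\Sigma)\subset\{|w|<\rho\}$ for all $\phi\in B$. We now restrict
$X$ to $B$. For
\[ \tau=\tau_1w^{-1}+\dots+\tau_{m-1}w^{-(m-1)}\in\C^{m-1}\,, \]
let $X_\tau$ be the complex manifold obtained by gluing the part of $X$ over
$|w|<\rho+1$ to the part over $|w|>\rho$, using the translation
$\exp(\tau(w)\theta)$ on the overlap. The $X_\tau$ form a holomorphic family
of manifolds proper over $B\times\PP^1$, with $X_0=X$. Sections and stable
sections of $X_\tau$ are defined as for $X$.

Multiplying $\tau$ by a cut-off function of $|w|$ gives diffeomorphisms
$X_\tau\simeq X$ over $B\times\PP^1$. They are the identity over the disc
$\Delta_\infty=\{\rho+1\leqslant|w|\leqslant\infty\}$. The resulting complex
structures on $X$ depend smoothly on $\tau$. So for small $\tau$, a K\"ahler
form of $X$ tames them over any given compact subset of $B$.

Let $V$ be a relatively compact open neighborhood of $g_0(\Delta_\infty)$ in
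the part of $X^\circ$ over $\Delta_\infty$. For $d\in\Z$, let $\cS_d$ be the
stack of pairs $(\tau,g)$, where $g$ is a stable section of $X_\tau$ of class
$\gamma_d$ whose part over $\Delta_\infty$ lies in $V$. This is an open
condition. All vertical components of such a map lie over
$\phi^{-1}(\Sigma)$.

\begin{lem}\label{lem_proper}
Fix $d_0\geqslant0$. We can choose $V$ and a ball $T\subset\C^{m-1}$ around
$0$ such that, for all $d\leqslant d_0$, the stack $\cS_d$ is proper over $T$.
Its fiber over $0$ is $M(C,d)$ if $d\geqslant0$, and it is empty over $T$ if
$d<0$.
\end{lem}

\begin{proof}
Let $\overline\cS_d$ be defined like $\cS_d$, with the closure $\overline V$
in place of $V$. We first describe its fiber over $\tau=0$. A point of this
fiber gives a map in $M_{[C]+dF}$. Its contact point $P'$ satisfies
$\zeta_{P'}(\beta)=1$ and is close to $P$, so $P'=P$ if $V$ is small. By Lemma
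\ref{lem_classification}, its horizontal part is a parametrized $\A^1$-curve
from a finite list which depends only on $d_0$. Distinct sections have
distinct restrictions to $\Delta_\infty$. After shrinking $V$, the horizontal
part is therefore $g_0$. By Lemma \ref{lem_base_change}, the fibers of
$\overline\cS_d$ and $\cS_d$ over $0$ are then both $M(C,d)$, or both empty if
$d<0$.

By Gromov compactness \cite[Chapter 5]{MS12}, $\overline\cS_d$ is proper over
a small ball around $0$. Indeed, a limit has no bubble over $\Delta_\infty$:
the fibers over finite points of $\Delta_\infty$ are elliptic curves, and
$X^\circ$ contains no complete curve over $\infty$. So the part of the limit
over $\Delta_\infty$ is again in $\overline V$.

The closed set $\overline\cS_d-\cS_d$ misses the fiber over $0$, so it is
empty over a smaller ball. The same applies to all of $\overline\cS_d$ if
$d<0$. Only finitely many $d\leqslant d_0$ matter, because $\gamma_d$ has
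negative area for $d\ll0$.
\end{proof}

\subsection{Sections of a general twist}
A section $s$ of $X_\tau$ over $\phi\in B$ is \emph{regular} if:
\begin{itemize}
\item $\phi$ is unramified over $\Sigma$;
\item $s$ extends to a holomorphic family of sections $s_\psi$ of
$X_{\tau(\psi)}$ over $\psi$, for $\psi$ near $\phi$, such that
$\psi\mapsto\tau(\psi)$ is a local isomorphism.
\end{itemize}
The first condition implies that $s$ avoids the nodes of the fibers.

\begin{lem}\label{lem_generic}
For almost every $\tau$, the manifold $X_\tau$ has at most countably many
sections, and all of them are regular.
\end{lem}

\begin{proof}
Let $\cN$ be the analytic space of pairs $(\tau,s)$, where $s$ is a section of
$X_\tau$. It has a countable topology. It has relative virtual dimension $0$
over $\C^{m-1}$, so its dimension is everywhere at least $m-1$. We study the
map $\cN\to B$.

Consider a first order deformation of $(\tau,s)$ with $\phi$ fixed. It is
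given by vertical vector fields $\xi_0\theta$ over $|w|<\rho+1$ and
$\xi_\infty\theta$ over $|w|>\rho$, with
\begin{equation}\label{eq_cech}
\xi_\infty-\xi_0=\dot\tau\,,\qquad\xi_\infty=O(w^{-m})\,.
\end{equation}
The function $\xi_0$ can have poles only where $s$ meets a node. If $\xi_0$ is
holomorphic, the Laurent expansions of $\xi_0$, $\dot\tau$ and $\xi_\infty$
involve disjoint sets of powers of $w$. By \eqref{eq_cech}, all three vanish.

If $\phi$ is unramified over $\Sigma$, this shows that $\cN\to B$ is injective
on Zariski tangent spaces. By the dimension bound, it is a local isomorphism
there.

We claim that all fibers of $\cN\to B$ are discrete. Let
$\lambda\mapsto(\tau_\lambda,s_\lambda)$ be a holomorphic arc in the fiber
over $\phi$. Suppose that some $s_\lambda$ meets a node over $b\in\Sigma$ at
$w=w_0$. Near this point, $s_\lambda$ is given by functions $x_\lambda(w)$ and
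$y_\lambda(w)$ whose product is $\phi(w)-b$. They can vanish only at $w_0$.
Their orders there are upper semicontinuous in $\lambda$ and have constant
sum, so they are locally constant. Hence $\partial_\lambda x_\lambda/x_\lambda$
is holomorphic at $w_0$. By the local form of $\theta$, so is $\xi_0$. The
derivative of the arc is therefore zero, which proves the claim.

The polynomials ramified over $\Sigma$ form a proper subvariety of $H$. By the
claim, its preimage in $\cN$ has dimension at most $m-2$, so its image in
$\C^{m-1}$ has measure zero. The rest of $\cN$ is a manifold of dimension
$m-1$, and we apply Sard's theorem to its projection to $\C^{m-1}$.
\end{proof}

\subsection{Product formula}
For $b\in\Sigma$, let $F_b$ be the fiber over $b$. Every effective divisor of
class $O+kF$ on $Y$ is the sum of $O$ and of $k$ fibers. So the genus $0$
stable maps to $Y$ with image cycle $O+kF_b$ form an open and closed substack
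$M_{b,k}$ of the space of stable maps. Its virtual dimension is $0$. We set
\[ M_b\coloneqq\coprod_{k\geqslant0}M_{b,k}\,,\qquad
A_b(q)\coloneqq\sum_{k\geqslant0}\deg\,[M_{b,k}]^\virt q^k\,. \]

\begin{lem}\label{lem_product}
Let $s$ be a regular section of $X_\tau$. Suppose that the stable sections of
$X_\tau$ with horizontal part $s$ and with no vertical component over $\infty$
form an open substack $\cS(s)$. Then
\[ \cS(s)\simeq\prod_{b\in\Sigma}(M_b)^m\,, \]
compatibly with the vertical degrees and the virtual classes.
\end{lem}

\begin{proof}
Let $s$ lie over $\phi$, and let $w_1,\dots,w_{m\nu}$ be the points of
$\phi^{-1}(\Sigma)$. We write $b_j=\phi(w_j)$. Every $\psi$ close to $\phi$
identifies a neighborhood of $w_j$ with a fixed small disc $\Delta_j$ around
$b_j$. It also identifies the part of $X_\tau$ over this neighborhood with
$\pi^{-1}(\Delta_j)$.

\emph{Cutting.} Let $g$ be a family in $\cS(s)$ over an analytic space $S$. It
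lies over a morphism $\psi\colon S\to B$ which equals $\phi$ on
$S_{\mathrm{red}}$. Away from the $w_j$, it is a family of sections. In the
two charts, we can write it uniquely as $\exp(\xi_0\theta)s_\psi$ and
$\exp(\xi_\infty\theta)s_\psi$, where $\xi_0$ and $\xi_\infty$ vanish on
$S_{\mathrm{red}}$. The gluing condition is
$\xi_\infty+\tau(\psi)=\xi_0+\tau$. Equivalently, $\xi_0$ extends to
$\C-\{w_j\}_j$ and
\begin{equation}\label{eq_gluing}
\xi_0=\tau(\psi)-\tau+O(w^{-m})\qquad\text{at }w=\infty\,.
\end{equation}
In particular, $\xi_0$ vanishes at infinity, so it is the sum of its principal
parts.

View $\xi_0$ as a function on $\Delta_j-\{b_j\}$, and split its Laurent
expansion in $t-b_j$ as $\xi_j^++\xi_j^-$, where $\xi_j^-$ contains the
negative powers. Translate the restriction of $g$ to $\Delta_j$ by $-s_\psi$
and by $\exp(-\xi_j^+\theta)$. Away from $b_j$, the result is
$\exp(\xi_j^-\theta)O$. Since $\xi_j^-=O(t^{-1})$, it extends over
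$\PP^1-\{b_j\}$. We obtain a family $g_j$ in $M_{b_j}$.

\emph{Gluing.} Conversely, let $g_j$ be families in $M_{b_j}$ over $S$. Away
from $b_j$, we have $g_j=\exp(\xi_j^-\theta)O$, where $\xi_j^-$ vanishes on
$S_{\mathrm{red}}$ and at $t=\infty$. For $\psi$ near $\phi$, let $\xi_0$ be
the sum over $j$ of the principal parts of $\xi_j^-\circ\psi$ near $w_j$. Let
$r(\psi)$ be the part of $\xi_0$ in degrees $w^{-1},\dots,w^{-(m-1)}$ at
infinity. Condition \eqref{eq_gluing} becomes
\[ \tau(\psi)=\tau+r(\psi)\,. \]
The function $r$ vanishes on $S_{\mathrm{red}}$, and $\psi\mapsto\tau(\psi)$
is a local isomorphism. By the implicit function theorem, there is a unique
solution $\psi\colon S\to B$ equal to $\phi$ on $S_{\mathrm{red}}$. Then
$\xi_j^+\coloneqq\xi_0-\xi_j^-$ is holomorphic on $\Delta_j$. We translate
$g_j$ by $\exp(\xi_j^+\theta)$ and by $s_\psi$, and we glue the results to
$\exp(\xi_0\theta)s_\psi$. This gives a family in $\cS(s)$. The two
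constructions are functorial and inverse to each other, so
$\cS(s)\simeq\prod_jM_{b_j}$.

\emph{Virtual classes.} For a family $g\colon\Gamma\to X_\tau$ as above, let
$N$ be the normal complex of $g$ in the surface over $\psi$. In K-theory,
\[ T^\virt=\cO^{\oplus(m-1)}+R\Gamma(N)\,, \]
where $R\Gamma$ is the pushforward to $S$, and the first term comes from $B$.
Let $L$ be the pullback to $\Gamma$ of $\cO_{\PP^1}(-m\cdot\infty)$.
Multiplication by $\theta$ defines a map $L\to N$, which is an isomorphism
away from the $w_j$. Its cone is a direct sum of complexes $Q_j$ supported
over the $w_j$. Since $R\Gamma(L)=-\cO^{\oplus(m-1)}$, we obtain
\[ T^\virt=\sum_jR\Gamma(Q_j)\,. \]
The complex $Q_j$ depends only on the restriction of $g$ to $\Delta_j$. It is
unchanged by translations, because they preserve $\theta$. The same
computation on $Y$, with $m=1$, shows that $R\Gamma(Q_j)$ is the virtual
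tangent class of $M_{b_j}$.

So the obstruction theory of $\cS(s)$ and the product obstruction theory have
the same class in K-theory. In each degree, they are algebraic by GAGA, and
the stack embeds in a product of spaces of genus $0$ stable maps to projective
space. By (V2), the virtual classes agree.
\end{proof}

The next Lemma is due to Bryan and Leung. We deduce it from their formula
\cite[Section 6]{BL00}, which says that the genus $0$ Gromov-Witten invariants
of a rational elliptic surface in the classes $O+kF$ have generating series
$\prod_i(1-q^i)^{-12}$.

\begin{lem}\label{lem_BL}
We have $A_b(q)=\prod_{i\geqslant1}(1-q^i)^{-1}$.
\end{lem}

\begin{proof}
The series $A_b$ is defined for every Weierstrass surface
$y^2=x^3+a_4(t)x+a_6(t)$ with $\deg a_i\leqslant i$, and every simple root $b$
of the discriminant, because the surface is smooth along $O\cup F_b$. The
triples $(a_4,a_6,b)$ form an irreducible variety: for fixed $b$, the equation
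$4a_4(b)^3+27a_6(b)^2=0$ is the preimage of an irreducible curve under a
surjective linear map. By (V1), $A_b$ is a series $A$ independent of the
triple.

Now take a surface with twelve nodal fibers over $\A^1$. For $m=1$ and $s=O$,
the proof of Lemma \ref{lem_product} applies without change when the fiber
over $\infty$ is smooth. It gives $A^{12}=\prod_i(1-q^i)^{-12}$. We conclude
because $A(0)=1$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop_local}}
Fix $d_0$, and choose $V$ and $T$ as in Lemma \ref{lem_proper}. Choose
$\tau\in T$ as in Lemma \ref{lem_generic}, and denote by $\cS_{d,\tau}$ the
fiber of $\cS_d$ over $\tau$. By Lemmas \ref{lem_base_change} and
\ref{lem_proper} and by (V1),
\[ \deg\,[M(C,d)]^\virt=\deg\,[\cS_{d,\tau}]^\virt
\qquad\text{for }0\leqslant d\leqslant d_0\,. \]

On the compact stack $\cS_{d,\tau}$, the image cycle varies continuously. It
takes at most countably many values, by Lemma \ref{lem_generic}. So it is
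locally constant and takes finitely many values. In particular, the number
$\vartheta_d$ of points of $\cS_{d,\tau}$ with no vertical component is
finite.

The horizontal part $s$ of a point of $\cS_{d,\tau}$ belongs to
$\cS_{d',\tau}$ for some $d'\leqslant d$, and $d'\geqslant0$ by Lemma
\ref{lem_proper}. Conversely, attaching vertical components to $s$ over
$\phi^{-1}(\Sigma)$ does not affect the condition imposed by $V$. Hence
$\cS_{d,\tau}$ is the disjoint union, over $0\leqslant d'\leqslant d$ and over
the $\vartheta_{d'}$ sections $s$ in $\cS_{d',\tau}$, of the parts of vertical
degree $d-d'$ of $\cS(s)$. These parts are open and closed, so the proof of
Lemma \ref{lem_product} applies to them. With Lemma \ref{lem_BL}, we obtain
\[ \sum_{d\geqslant0}\deg\,[M(C,d)]^\virt q^d\equiv
\Big(\sum_{d=0}^{d_0}\vartheta_dq^d\Big)\prod_{i\geqslant1}(1-q^i)^{-m\nu}
\pmod{q^{d_0+1}}\,. \]
As $d_0$ is arbitrary, all coefficients of $\Theta_C$ are nonnegative
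integers.

Finally, $M(C,0)$ is a scheme with one point and of virtual dimension $0$. Its
virtual class is its fundamental class, so $\Theta_C(0)$ is its length, which
is positive. This proves Proposition \ref{prop_local}.

\section{End of the proof of Theorems \ref{thm_pos} and \ref{thm_enum}}\label{section_end}

By deformation invariance, we can compute $G_\beta$ on a surface as in Lemma
\ref{lem_model}. We choose $P$ as in Lemma \ref{lem_P}. We have established
the following.
\begin{itemize}
\item By Theorem \ref{thm_point}, $n_{\beta+dF}=\kappa N_{\beta+dF}(P)$ for
every $d$.
\item By Lemma \ref{lem_classification}, $N_{\beta+dF}(P)$ is the sum of the
virtual degrees of the $M(C,d')$ with $[C]+d'F=\beta+dF$.
\item By Proposition \ref{prop_local}, these degrees have generating series
$\Theta_C(q)\prod_i(1-q^i)^{-m\nu}$.
\end{itemize}
Together, they give
\[ \sum_{d\in\Z}n_{\beta+dF}\,q^d=\kappa\prod_{i\geqslant1}(1-q^i)^{-m\nu}
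\sum_{d\in\Z}q^d\sum_{[C]=\beta+dF}\Theta_C(q)\,. \]
This is Theorem \ref{thm_enum}. Theorem \ref{thm_pos} follows, because every
$\Theta_C$ belongs to $\NN[\![q]\!]$.

\end{document}
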